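\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Velocity averaging and unconditional uniqueness]{Velocity averaging and a short proof of unconditional uniqueness for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q20, 35A02; Secondary 76P05, 42B35.}
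\keywords{Unconditional Uniqueness, Boltzmann Equation, Velocity Averaging, Bobylev Identity, Wiener Amalgam Space}

\begin{abstract}
We give a short, self-contained proof of the unconditional uniqueness theorem of X.~Chen, Shen, and Zhang for the cutoff Boltzmann equation on $\R^{d}$ and $\T^{d}$. It rests on one fixed-time collision estimate and an elementary averaging lemma. No decoupling, Strichartz estimate, Littlewood--Paley decomposition, or hierarchy is used. The argument is the same on both domains, and on $\T^{d}$ it lowers the required regularity to the Euclidean value $s>\frac{d-1}{2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $f(t,x,v)$ of a dilute gas, with position $x\in\Omega$ and velocity $v\in\R^{d}$, evolves according to the Boltzmann equation
\begin{equation}\label{equ:Boltzmann}
\left\{
\begin{aligned}
(\partial_{t}+v\cdot\nabla_{x})f&=Q(f,f),\\
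f(0,x,v)&=f_{0}(x,v).
\end{aligned}
\right.
\end{equation}
Throughout, $d\geq 2$ and $\Omega$ is either $\R^{d}$ or $\T^{d}=(\R/2\pi\Z)^{d}$. The operator $Q=Q^{+}-Q^{-}$ acts only on the velocity variable. Its gain and loss parts are
\begin{align*}
Q^{+}(\phi,\psi)(v)&=\int_{\R^{d}}\int_{\Sp}\phi(v^{*})\psi(u^{*})B(u-v,\omega)\,d\omega\,du,\\
Q^{-}(\phi,\psi)(v)&=\int_{\R^{d}}\int_{\Sp}\phi(v)\psi(u)B(u-v,\omega)\,d\omega\,du,
\end{align*}
where, with $P_{\omega}z=(z\cdot\omega)\omega$,
\[
v^{*}=v+P_{\omega}(u-v),\qquad u^{*}=u-P_{\omega}(u-v).
\]
We take kernels of the form
\begin{equation}\label{equ:kernel}
B(z,\omega)=|z|^{\ga}\,\bb\Big(\frac{z}{|z|}\cdot\omega\Big),\qquad \text{$\bb\geq 0$ bounded and measurable}.
\end{equation}
This includes Grad's cutoff condition $0\leq\bb(\cos\theta)\leq C|\cos\theta|$. The cases $\ga=0$ and $\ga<0$ are those of Maxwellian molecules and soft potentials. Solutions are measured in the norm
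\[
\n{f}_{H_{x}^{s}L_{v}^{2,r}}=\n{\lra{\nabla_{x}}^{s}\lra{v}^{r}f}_{L_{x,v}^{2}},\qquad \lra{v}=(1+|v|^{2})^{\frac12}.
\]

The interesting range is $s\leq\frac d2$, where $H_{x}^{s}$ is not an algebra. On $\R^{d}$, T.~Chen, Denlinger, and Pavlovi\'c \cite{CDP19} proved local well-posedness for $s>\frac{d-1}{2}$ by means of space-time bilinear estimates. Ill-posedness below this index was found by X.~Chen and Holmer \cite{CH} for the constant kernel in dimension three, and later for soft potentials \cite{CSZ23} and hard spheres \cite{CGSZ}. On $\T^{d}$, Ba\c{s}ako\u{g}lu, Tzvetkov, Sun, and Wang \cite{BTSW} obtained local well-posedness for the constant kernel from an $L^{4}$ Strichartz estimate. For recent small data results on the whole space, based on bilinear estimates in physical space, see \cite{HLPZ,Nie}. Constructions of this kind give uniqueness among solutions with a finite auxiliary space-time norm. Uniqueness is called unconditional when no such norm is assumed.

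X.~Chen, Shen, and Zhang \cite[Theorem 1.1]{CSZ} proved unconditional uniqueness in the class $C([0,T];H_{x}^{s}L_{v}^{2,r})$ under Grad's condition, for $r>\frac d2+\ga$ and
\begin{equation}\label{equ:CSZ range}
\left\{
\begin{aligned}
&s>\tfrac{d-1}{2}, &&\ga\in[\tfrac{1-d}{2},0], &&\text{if $\Omega=\R^{d}$},\\
&s>\tfrac d2-\tfrac{1}{p_{0}}, &&\ga\in[-\tfrac{d}{p_{0}},0], &&\text{if $\Omega=\T^{d}$},
\end{aligned}
\right.
\qquad p_{0}=\tfrac{2(d+2)}{d}.
\end{equation}
Their proof, the only one we know of, has three stages. It starts from Strichartz estimates, which on $\T^{d}$ are derived from the $l^{2}$-decoupling theorem of Bourgain and Demeter \cite{BD15}. Space-time bilinear estimates for the loss and gain terms are then obtained by a case analysis of Littlewood--Paley pieces. Finally, the Boltzmann hierarchy is expanded to arbitrary order and summed with the Klainerman--Machedon board game \cite{KM08}.

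The purpose of this paper is to give a direct proof which needs none of these tools. It yields the following statement.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\Omega=\R^{d}$ or $\T^{d}$, and assume \eqref{equ:kernel} with
\begin{equation}\label{equ:range}
-\frac d2<\ga\leq0,\qquad r>\frac d2+\ga,\qquad s>\max\Big\{\frac{d-1}{2},-\ga\Big\}.
\end{equation}
Then two solutions of \eqref{equ:Boltzmann} in $C([0,T];H_{x}^{s}L_{v}^{2,r})$ with the same initial datum coincide.
\end{theorem}

Since $\frac1{p_{0}}<\frac12$ and $\frac{d}{p_{0}}\leq\frac{d-1}{2}$, the range \eqref{equ:range} contains both lines of \eqref{equ:CSZ range}, including the endpoints in $\ga$. On $\T^{3}$, for example, \eqref{equ:CSZ range} requires $s>\frac65$ and $\ga\geq-\frac9{10}$, while Theorem \ref{thm:main} allows $s>1$ and $\ga\geq-1$. Solutions may be understood in the sense of distributions or of Duhamel's formula. The two notions agree in this class (see Section \ref{sec:uniqueness}), and no sign condition is imposed.

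To describe the proof, we fix two parameters for the rest of the paper. By \eqref{equ:range}, there is $\ka$ such that
\begin{equation}\label{equ:kappa}
0<\ka<\min\Big\{\frac12,\frac d2+\ga\Big\},\qquad s+\ka>\frac d2.
\end{equation}
Note that $\ka<s$. If $\ga=0$, we set $p=\infty$. If $\ga<0$, we choose $p$ such that
\begin{equation}\label{equ:p}
\max\Big\{0,\frac d2-r\Big\}<\frac dp<-\ga.
\end{equation}
In both cases $2<p\leq\infty$ and $r>\frac d2-\frac dp$. Let $W=W(\R^{n})$ be the Wiener amalgam space (see \cite{FS85}), that is, the Banach space with norm
\[
\n{F}_{W}=\Big(\sum_{j\in\Z^{n}}\n{F}_{L^{p}(I_{j})}^{2}\Big)^{\frac12},\qquad I_{j}=j+[0,1]^{n}.
\]
When $p=\infty$, only continuous functions are admitted. We write $\wh\phi(\xi)=\int e^{-i\xi\cdot v}\phi(v)\,dv$.

\begin{proposition}[Collision estimate with a negative derivative]\label{prop:collision}
For $\phi,\psi\in L_{v}^{2,r}$, the integrals defining $Q^{\pm}(\phi,\psi)$ converge absolutely for almost every $v$. The maps $Q^{\pm}:L_{v}^{2,r}\times L_{v}^{2,r}\to L_{v}^{2}$ are bounded, and
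\begin{equation}\label{equ:collision}
\n{\wh{Q^{\pm}(\phi,\psi)}}_{W}\lesssim\n{\wh\phi}_{W}\,\n{\lra{\xi}^{-\ka}\wh\psi}_{W}.
\end{equation}
\end{proposition}

Thus $Q$ sees its second argument only through a norm of order $-\ka$ in $v$. In such a norm, solutions of the transport equation gain $\ka$ derivatives in $x$ after integration in time, on $\T^{d}$ just as on $\R^{d}$. Since $s+\ka>\frac d2$, this is enough to estimate the difference of two solutions directly.

The choice of $W$ is what makes \eqref{equ:collision} easy. On the Fourier side, the weight $\lra{v}^{r}$ becomes $r$ derivatives in $\xi$, and $W$ retains only the local integrability that these derivatives provide. We may therefore take absolute values in Bobylev's identity. For fixed $\omega$, what remains is a volume-preserving change of variables followed by H\"older's inequality, and the same computation covers the gain and the loss term.

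Several ingredients are classical. The Fourier representation of $Q$ is due to Bobylev \cite{Bob88}; see \cite{ADVW,Des03} for $\ga\neq0$. Bouchut and Desvillettes \cite{BoDe98} combined it with the Cauchy--Schwarz inequality on the sphere to prove the smoothing property of $Q^{+}$ discovered by Lions \cite{Lio94}, of which \eqref{equ:collision} is a relative. The gain of regularity in $x$ is velocity averaging \cite{GLPS}, and we prove it by the method of \cite{BoDe99}, which uses the Fourier transform in $(x,v)$ and Duhamel's formula. Showing that every solution lies in an auxiliary space is a standard route to unconditional uniqueness for dispersive equations, in the spirit of Kato \cite{Kat95}. The contribution here is the estimate \eqref{equ:collision} and the observation that, together with averaging, it suffices. We do not reprove the Strichartz estimates of \cite{CSZ} or its uniqueness theorem for the hierarchy, which are of separate interest.

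\vspace{1em}
\noindent\textbf{Outline of the paper.}
Section \ref{sec:averaging} records the elementary properties of $W$ and proves the averaging estimate. In Section \ref{sec:bilinear}, we prove Proposition \ref{prop:collision} and then add the $x$-variable. In Section \ref{sec:uniqueness}, we show that every solution has the extra $\ka$ derivatives and deduce Theorem \ref{thm:main}. Beyond elementary inequalities and Plancherel's theorem, we use only the Sobolev embedding, interpolation between Sobolev spaces, and the Fourier transform of $|z|^{\ga}$. Implicit constants may depend on $d$, $T$, $\n{\bb}_{L^{\infty}}$, and the exponents.

\section{Smoothing Estimates via Velocity Averaging}\label{sec:averaging}

We begin with the properties of $W$ that will be needed.

\begin{lemma}\label{lemma:W}
Let $F,G$ be functions on $\R^{d}$ and let $H$ be a function on $\R^{n}$.
\begin{enumerate}[$(i)$]
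\item $\n{F}_{L^{2}}\leq\n{F}_{W}\lesssim\n{F}_{H^{r}}$.
\item $\n{F\otimes G}_{W(\R^{2d})}=\n{F}_{W}\n{G}_{W}$.
\item If $A$ is a volume-preserving affine map of $\R^{n}$, and $A$, $A^{-1}$ are $L$-Lipschitz, then $\n{H\circ A}_{W}\leq C_{n,L}\n{H}_{W}$. In particular, translations are uniformly bounded on $W$.
\item Uniformly over all $1$-Lipschitz maps $\ell:\R^{d}\to\R^{d}$,
\[
\n{\lra{\ell(\xi)}^{-\ka}F}_{W}^{2}\sim\sum_{j\in\Z^{d}}\lra{\ell(j)}^{-2\ka}\n{F}_{L^{p}(I_{j})}^{2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in $(i)$ holds because $p\geq2$. For the second, take $\chi\in C_{c}^{\infty}$ equal to $1$ on $I_{0}$. The map $F\mapsto(\chi(\cdot-j)F)_{j}$ is bounded from $H^{m}$ to $l^{2}(H^{m})$ for integers $m\geq0$ by the Leibniz rule, and hence for $m=r$ by interpolation. Now apply the Sobolev embedding $H^{r}\subset L^{p}$, valid since $r>\frac d2-\frac dp$, to each $\chi(\cdot-j)F$. When $p=\infty$, it also gives the continuity of $F$.

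Part $(ii)$ is immediate. For $(iii)$, we have
\[
\n{H\circ A}_{L^{p}(I_{j})}=\n{H}_{L^{p}(AI_{j})}\leq\sum_{i:\,I_{i}\cap AI_{j}\neq\emptyset}\n{H}_{L^{p}(I_{i})}.
\]
Each of these sums has $O_{n,L}(1)$ terms, and each $i$ occurs in $O_{n,L}(1)$ of them, so we may square and sum in $j$. Part $(iv)$ holds because $\lra{\ell(\xi)}\sim\lra{\ell(j)}$ on $I_{j}$.
\end{proof}

For a function of $(x,v)$, we write
\[
\wh f(k,\xi)=\int_{\Omega}\int_{\R^{d}}e^{-ik\cdot x-i\xi\cdot v}f(x,v)\,dv\,dx.
\]
Here $k$ ranges over $\R^{d}$ with Lebesgue measure if $\Omega=\R^{d}$, and over $\Z^{d}$ with counting measure if $\Omega=\T^{d}$. This is the only distinction between the two domains. We define
\[
\n{f}_{X^{\sigma}}=\n{\lra{k}^{\sigma}\wh f\,}_{L_{k}^{2}W_{\xi}},\qquad
\n{f}_{Y^{\sigma}}=\n{\lra{k}^{\sigma}\lra{\xi}^{-\ka}\wh f\,}_{L_{k}^{2}W_{\xi}},
\]
and abbreviate $L^{q}([0,\tau];X^{\sigma})$ to $L_{\tau}^{q}X^{\sigma}$, and likewise for $Y^{\sigma}$. By Lemma \ref{lemma:W}$(i)$ and Plancherel's theorem,
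\begin{equation}\label{equ:embedding}
\n{f}_{Y^{\sigma}}\leq\n{f}_{X^{\sigma}}\lesssim\n{f}_{H_{x}^{\sigma}L_{v}^{2,r}},\qquad \n{f}_{L_{x,v}^{2}}\lesssim\n{f}_{X^{0}}.
\end{equation}
The free flow $U(t)f(x,v)=f(x-tv,v)$ is a translation in $\xi$:
\[
\wh{U(t)f}(k,\xi)=\wh f(k,\xi+tk).
\]

\begin{proposition}[Velocity averaging]\label{prop:averaging}
Let $h(t)=U(t)h_{0}+\int_{0}^{t}U(t-t')q(t')\,dt'$ and $\sigma\geq0$. Then, uniformly in $\tau\in(0,T]$,
\begin{equation}\label{equ:averaging}
\n{h}_{L_{\tau}^{\infty}X^{\sigma}}+\n{h}_{L_{\tau}^{2}Y^{\sigma+\ka}}\lesssim\n{h_{0}}_{X^{\sigma}}+\n{q}_{L_{\tau}^{1}X^{\sigma}}.
\end{equation}
\end{proposition}

\begin{proof}
By Minkowski's inequality, we may assume $q=0$ and $\tau=T$. The bound in $X^{\sigma}$ follows from Lemma \ref{lemma:W}$(iii)$. For the other bound, we claim that
\begin{equation}\label{equ:time integral}
\int_{0}^{T}\lra{j-tk}^{-2\ka}\,dt\lesssim\lra{k}^{-2\ka}\qquad\text{for all $j,k\in\R^{d}$}.
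\end{equation}
This is trivial for $|k|\leq1$. For $|k|>1$, it follows from $2\ka<1$ and $|j-tk|\geq|k|\,|t-t_{0}|$, where $t_{0}=j\cdot k/|k|^{2}$.

Fix $k$ and put $F=\wh{h_{0}}(k,\cdot)$. By Lemma \ref{lemma:W}$(iii)$--$(iv)$ and \eqref{equ:time integral},
\begin{align*}
\int_{0}^{T}\n{\lra{\xi}^{-\ka}F(\xi+tk)}_{W}^{2}\,dt
&\lesssim\int_{0}^{T}\n{\lra{\xi-tk}^{-\ka}F(\xi)}_{W}^{2}\,dt\\
&\lesssim\sum_{j}\n{F}_{L^{p}(I_{j})}^{2}\int_{0}^{T}\lra{j-tk}^{-2\ka}\,dt
\lesssim\lra{k}^{-2\ka}\n{F}_{W}^{2}.
\end{align*}
It remains to multiply by $\lra{k}^{2\sigma+2\ka}$ and integrate in $k$.
\end{proof}

\section{Fixed-time Bilinear Estimates}\label{sec:bilinear}

Everything we need to know about the nonlinearity is contained in the next statement.

\begin{proposition}[Bilinear estimates]\label{prop:bilinear}
The operator $Q$ is bounded from $L_{x}^{2}L_{v}^{2,r}\times L_{x}^{2}L_{v}^{2,r}$ to $L_{x}^{1}L_{v}^{2}$. If
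\begin{equation}\label{equ:exponents}
0\leq\sigma\leq\min\{s_{1},s_{2}\},\qquad s_{1}+s_{2}-\sigma>\frac d2,
\end{equation}
then for all $f,g\in L_{x}^{2}L_{v}^{2,r}$,
\begin{equation}\label{equ:bilinear}
\n{Q(f,g)}_{X^{\sigma}}\lesssim\n{f}_{X^{s_{1}}}\n{g}_{Y^{s_{2}}}.
\end{equation}
\end{proposition}

We prove Proposition \ref{prop:collision} in Section \ref{sec:velocity} and deduce Proposition \ref{prop:bilinear} from it in Section \ref{sec:phase}.

\subsection{Bilinear Estimates in the Velocity Variable}\label{sec:velocity}

Recall that every Schwartz function $\Phi$ on $\R^{d}$ satisfies
\begin{equation}\label{equ:Riesz}
\int|z|^{\ga}\Phi(z)\,dz=\int\wh\Phi(\eta)\,d\mu(\eta),
\end{equation}
where $\mu=\delta_{0}$ if $\ga=0$, and $d\mu=c_{d,\ga}|\eta|^{-d-\ga}d\eta$ with $c_{d,\ga}>0$ if $-d<\ga<0$. Let $\phi,\psi$ be Schwartz functions, let $P$ be an orthogonal projection of $\R^{d}$, and put $P^{\perp}=\mathrm{Id}-P$. We define
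\begin{equation}\label{equ:J}
\begin{aligned}
J_{P}(\xi)&=\iint\phi(v)\psi(u)|u-v|^{\ga}e^{-iP^{\perp}\xi\cdot v-iP\xi\cdot u}\,du\,dv\\
&=\int\wh\phi(P^{\perp}\xi-\eta)\,\wh\psi(P\xi+\eta)\,d\mu(\eta).
\end{aligned}
\end{equation}
The second equality is \eqref{equ:Riesz} in the variable $z=u-v$. The loss term will correspond to $P=0$, and the gain term to an average over $P=P_{\omega}$.

\begin{lemma}\label{lemma:J}
Uniformly in $P$, we have $\n{J_{P}}_{W}\lesssim\n{\wh\phi}_{W}\,\n{\lra{P^{\perp}\xi}^{-\ka}\wh\psi}_{W}$.
\end{lemma}

\begin{proof}
The map $A(\xi,\eta)=(P^{\perp}\xi-\eta,P\xi+\eta)$ is the shear $(\xi,\eta)\mapsto(\xi,\eta+P\xi)$ followed by the shear $(\xi,\zeta)\mapsto(\xi-\zeta,\zeta)$. Hence it preserves volume, and $A$, $A^{-1}$ are $4$-Lipschitz. Put
\[
G(\xi)=\lra{P^{\perp}\xi}^{-\ka}\wh\psi(\xi),\qquad H=|\wh\phi\otimes G|\circ A.
\]
By Lemma \ref{lemma:W}$(ii)$--$(iii)$, $\n{H}_{W}\lesssim\n{\wh\phi}_{W}\n{G}_{W}$, so it suffices to show that $\n{J_{P}}_{W}\lesssim\n{H}_{W}$. Since $|P^{\perp}(P\xi+\eta)|=|P^{\perp}\eta|\leq|\eta|$, formula \eqref{equ:J} gives
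\[
|J_{P}(\xi)|\leq\int H(\xi,\eta)\lra{\eta}^{\ka}\,d\mu(\eta).
\]

If $\ga=0$, the right side is $H(\xi,0)$. As $p=\infty$ and $H$ is continuous, $\n{H(\cdot,0)}_{W}\leq\n{H}_{W}$.

If $\ga<0$, let $K(\eta)=\lra{\eta}^{\ka}|\eta|^{-d-\ga}$ and $\frac1p+\frac1{p'}=1$. H\"older's inequality in $\eta$ on each cube gives
\[
\n{J_{P}}_{L^{p}(I_{i})}\lesssim\sum_{j}\n{H}_{L^{p}(I_{i}\times I_{j})}\n{K}_{L^{p'}(I_{j})}.
\]
By Cauchy--Schwarz in $j$ and summation in $i$,
\[
\n{J_{P}}_{W}^{2}\lesssim\n{H}_{W}^{2}\sum_{j}\n{K}_{L^{p'}(I_{j})}^{2}.
\]
The last sum is finite. Indeed, $K\in L_{\mathrm{loc}}^{p'}$ because $d+\ga<\frac{d}{p'}$ by \eqref{equ:p}. For large $j$ the summand is $O(|j|^{-2(d+\ga-\ka)})$, and $2(d+\ga-\ka)>d$ by \eqref{equ:kappa}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:collision}}]
In the first two steps, $\phi$ and $\psi$ are Schwartz functions.

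\smallskip
\textbf{Step 1. Bobylev's identity.} For $\xi\neq0$,
\begin{equation}\label{equ:Bobylev}
\wh{Q^{-}(\phi,\psi)}(\xi)=c_{\bb}J_{0}(\xi),\qquad
\wh{Q^{+}(\phi,\psi)}(\xi)=\int_{\Sp}\bb\Big(\frac{\xi}{|\xi|}\cdot\omega\Big)J_{P_{\omega}}(\xi)\,d\omega,
\end{equation}
where $c_{\bb}=\int_{\Sp}\bb(\omega_{1})\,d\omega$. The first formula is clear, and we recall the proof of the second. The involution $(v,u,\omega)\mapsto(v^{*},u^{*},-\omega)$ preserves both the measure and $B(u-v,\omega)$. Hence, with $z=u-v$,
\[
\wh{Q^{+}(\phi,\psi)}(\xi)=\iint\phi(v)\psi(u)|z|^{\ga}e^{-i\xi\cdot v}\int_{\Sp}\bb\Big(\frac{z}{|z|}\cdot\omega\Big)e^{-i(\xi\cdot\omega)(z\cdot\omega)}\,d\omega\,du\,dv.
\]
Apply to $\omega$ a reflection which exchanges $z/|z|$ and $\xi/|\xi|$. This leaves $(\xi\cdot\omega)(z\cdot\omega)$ unchanged and replaces $z/|z|$ by $\xi/|\xi|$ in the argument of $\bb$. Since $\xi\cdot v+(\xi\cdot\omega)(z\cdot\omega)=P_{\omega}^{\perp}\xi\cdot v+P_{\omega}\xi\cdot u$, Fubini's theorem gives \eqref{equ:Bobylev}.

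\smallskip
\textbf{Step 2. The average over the sphere.} For $Q^{-}$, estimate \eqref{equ:collision} is Lemma \ref{lemma:J} with $P=0$. For $Q^{+}$, we use \eqref{equ:Bobylev}, Lemma \ref{lemma:J}, Cauchy--Schwarz in $\omega$, and Lemma \ref{lemma:W}$(iv)$ to get
\begin{align*}
\n{\wh{Q^{+}(\phi,\psi)}}_{W}
&\lesssim\n{\wh\phi}_{W}\int_{\Sp}\n{\lra{P_{\omega}^{\perp}\xi}^{-\ka}\wh\psi}_{W}\,d\omega\\
&\lesssim\n{\wh\phi}_{W}\Big(\sum_{j}\n{\wh\psi}_{L^{p}(I_{j})}^{2}\int_{\Sp}\lra{P_{\omega}^{\perp}j}^{-2\ka}\,d\omega\Big)^{\frac12}.
\end{align*}
If $j\neq0$ and $\vartheta$ is the angle between $\omega$ and $j$, then $\lra{P_{\omega}^{\perp}j}\geq\lra{j}\sin\vartheta$. Since $2\ka<1\leq d-1$,
\[
\int_{\Sp}\lra{P_{\omega}^{\perp}j}^{-2\ka}\,d\omega\lesssim\lra{j}^{-2\ka}\int_{0}^{\pi}(\sin\vartheta)^{d-2-2\ka}\,d\vartheta\lesssim\lra{j}^{-2\ka}.
\]
This bound is trivial for $j=0$. Lemma \ref{lemma:W}$(iv)$ now gives \eqref{equ:collision}.

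\smallskip
\textbf{Step 3. General functions.} By \eqref{equ:collision} and Lemma \ref{lemma:W}$(i)$, Schwartz functions satisfy
\begin{equation}\label{equ:L2}
\n{Q^{\pm}(\phi,\psi)}_{L_{v}^{2}}\lesssim\n{\phi}_{L_{v}^{2,r}}\n{\psi}_{L_{v}^{2,r}}.
\end{equation}
Given $\phi,\psi\in L_{v}^{2,r}$, approximate $|\phi|$ and $|\psi|$ by nonnegative Schwartz functions, in $L_{v}^{2,r}$ and almost everywhere. The integrands of $Q^{\pm}$ then converge for almost every $(v,u,\omega)$, so Fatou's lemma gives \eqref{equ:L2} for $|\phi|$ and $|\psi|$. This proves the absolute convergence, and \eqref{equ:L2} in general. Finally, let $\phi_{n}\to\phi$ and $\psi_{n}\to\psi$ in $L_{v}^{2,r}$, with $\phi_{n},\psi_{n}$ Schwartz. The Fourier transforms of $Q^{\pm}(\phi_{n},\psi_{n})$ form a Cauchy sequence in $W$, and they converge in $L^{2}$ to that of $Q^{\pm}(\phi,\psi)$. Hence \eqref{equ:collision} passes to the limit.
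\end{proof}

\subsection{Bilinear Estimates in the Phase Space}\label{sec:phase}

Adding the $x$-variable amounts to the usual proof of the product rule in Sobolev spaces.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bilinear}}]
The bound in $L_{x}^{1}L_{v}^{2}$ follows from \eqref{equ:L2} and Cauchy--Schwarz in $x$. Let $f_{k}(v)$ denote the Fourier transform of $f$ in $x$ alone. For every $k$,
\[
Q(f,g)_{k}=(2\pi)^{-d}\int Q(f_{k-l},g_{l})\,dl\qquad\text{in $L_{v}^{2}$}.
\]
Indeed, this holds when $f$ and $g$ are finite sums of products $a(x)\phi(v)$, and by \eqref{equ:L2} both sides are continuous in $f,g\in L_{x}^{2}L_{v}^{2,r}$. Put
\[
\alpha(k)=\lra{k}^{s_{1}}\n{\wh f(k,\cdot)}_{W},\qquad \beta(k)=\lra{k}^{s_{2}}\n{\lra{\xi}^{-\ka}\wh g(k,\cdot)}_{W},\qquad \lambda=s_{1}+s_{2}-\sigma.
\]
By Minkowski's inequality and \eqref{equ:collision},
\[
\lra{k}^{\sigma}\n{\wh{Q(f,g)}(k,\cdot)}_{W}\lesssim\int\frac{\lra{k}^{\sigma}}{\lra{k-l}^{s_{1}}\lra{l}^{s_{2}}}\,\alpha(k-l)\beta(l)\,dl.
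\]
If $|k-l|\geq|l|$, the fraction is $\lesssim\lra{k-l}^{\sigma-s_{1}}\lra{l}^{-s_{2}}\leq\lra{l}^{-\lambda}$, because $0\leq\sigma\leq s_{1}$. Otherwise it is $\lesssim\lra{k-l}^{-\lambda}$, because $0\leq\sigma\leq s_{2}$. By Young's inequality, Cauchy--Schwarz, and $\lambda>\frac d2$,
\[
\n{Q(f,g)}_{X^{\sigma}}\lesssim\n{\alpha}_{L^{2}}\n{\lra{\cdot}^{-\lambda}\beta}_{L^{1}}+\n{\lra{\cdot}^{-\lambda}\alpha}_{L^{1}}\n{\beta}_{L^{2}}\lesssim\n{\alpha}_{L^{2}}\n{\beta}_{L^{2}},
\]
which is \eqref{equ:bilinear}.
\end{proof}

\section{Uniqueness for the Boltzmann Equation}\label{sec:uniqueness}

Let $f\in C([0,T];H_{x}^{s}L_{v}^{2,r})$. By Proposition \ref{prop:bilinear}, $Q(f,f)\in C([0,T];L_{x}^{1}L_{v}^{2})$, so \eqref{equ:Boltzmann} makes sense in distributions. The substitution $x\mapsto x+tv$ turns it into $\partial_{t}[U(-t)f]=U(-t)Q(f,f)$, where $U(-t)f$ and $U(-t)Q(f,f)$ are continuous in $t$ with values in $L_{\mathrm{loc}}^{1}$. Hence \eqref{equ:Boltzmann} is equivalent to Duhamel's formula
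\begin{equation}\label{equ:Duhamel}
f(t)=U(t)f_{0}+\int_{0}^{t}U(t-t')Q(f,f)(t')\,dt'.
\end{equation}
This is also an identity of tempered distributions, so we may take its Fourier transform and apply Proposition \ref{prop:averaging}.

\subsection{Iterative Gain of Regularity}

Every solution has the regularity that Proposition \ref{prop:averaging} gives to free solutions.

\begin{lemma}\label{lemma:gain}
If $f\in C([0,T];H_{x}^{s}L_{v}^{2,r})$ solves \eqref{equ:Boltzmann}, then $\n{f}_{L_{T}^{2}Y^{s+\ka}}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{equ:kappa}, there is an integer $N\geq1$ such that $\ve=\ka/N$ satisfies $s+\ka-\ve>\frac d2$. We show by induction that $\n{f}_{L_{T}^{2}Y^{s+m\ve}}<\infty$ for $m=0,1,\dots,N$. By \eqref{equ:embedding}, this holds for $m=0$, and $\n{f}_{L_{T}^{\infty}X^{s}}<\infty$.

Suppose that it holds for some $m<N$, and put $\sigma=s-\ka+(m+1)\ve$. Then $0\leq\sigma\leq s$, and $(s_{1},s_{2})=(s,s+m\ve)$ satisfies \eqref{equ:exponents} because $s_{1}+s_{2}-\sigma=s+\ka-\ve$. From \eqref{equ:Duhamel}, \eqref{equ:averaging}, and \eqref{equ:bilinear},
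\begin{align*}
\n{f}_{L_{T}^{2}Y^{s+(m+1)\ve}}
&\lesssim\n{f_{0}}_{X^{\sigma}}+\n{Q(f,f)}_{L_{T}^{1}X^{\sigma}}\\
&\lesssim\n{f_{0}}_{X^{s}}+T^{\frac12}\n{f}_{L_{T}^{\infty}X^{s}}\n{f}_{L_{T}^{2}Y^{s+m\ve}}<\infty.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $f,g\in C([0,T];H_{x}^{s}L_{v}^{2,r})$ be solutions with the same initial datum, and let $w=f-g$. By \eqref{equ:Duhamel},
\[
w(t)=\int_{0}^{t}U(t-t')\big[Q(w,f)+Q(g,w)\big](t')\,dt'.
\]
For $0<\tau\leq T$, set
\[
E(\tau)=\n{w}_{L_{\tau}^{\infty}X^{0}}+\n{w}_{L_{\tau}^{2}Y^{\ka}},\qquad
M=\n{f}_{L_{T}^{2}Y^{s+\ka}}+\n{g}_{L_{T}^{\infty}X^{s}}.
\]
Both are finite, by \eqref{equ:embedding}, the inequality $\ka<s$, and Lemma \ref{lemma:gain}. We apply \eqref{equ:averaging} with $\sigma=0$, and then \eqref{equ:bilinear} with $(s_{1},s_{2})=(0,s+\ka)$ and $(s_{1},s_{2})=(s,\ka)$. Both pairs are allowed since $s+\ka>\frac d2$. This gives
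\[
E(\tau)\leq C\int_{0}^{\tau}\big(\n{w}_{X^{0}}\n{f}_{Y^{s+\ka}}+\n{g}_{X^{s}}\n{w}_{Y^{\ka}}\big)\,dt\leq CM\tau^{\frac12}E(\tau),
\]
with $C$ independent of $\tau$. If $CM\tau^{\frac12}<1$, then $E(\tau)=0$, and so $w=0$ on $[0,\tau]$ by \eqref{equ:embedding} and continuity. The same $C$ and $M$ serve when the argument is restarted at time $\tau$. After finitely many steps, $w=0$ on $[0,T]$.
\end{proof}

\end{document}
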